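# Beyond the Factorial Search Space: Exact Quantum Circuit Mapping in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum circuit can only run on a device with limited connectivity after SWAP gates have been inserted, and these should be as few as possible. The exact mapper of MQT QMAP finds the minimum $s^*$ in a search space of size $N!\cdot k$, for $N$ physical qubits and $k$ gates. This paper gives an exact method that is subexponential in both $s^*$ and the number $n$ of logical qubits. It takes time $(Nk)^{O(1+\sqrt{s^*})}$ on a line. For connected circuits on two-dimensional devices, including square and heavy-hex lattices, it takes time $(Nk)^{O(\sqrt n+(s^*)^{2/3})}$. Under the Exponential Time Hypothesis, the exponent is optimal on the line, and the power $2/3$ is optimal on the square lattice. The paper also shows that limiting the SWAPs per gate by the diameter of the device can exclude every optimal solution.

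## 1 Introduction

Many quantum computers apply two-qubit gates only between neighboring qubits. A compiler therefore has to place the logical qubits on the device and move them with SWAP gates whenever two distant qubits must interact. Every SWAP is a further source of errors, which makes it important to minimize their number.

Wille and Burgholzer [1] describe how QMAP solves this *mapping problem* exactly. It considers permutations of the $N$ physical qubits in front of each of the $k$ gates. They identify the resulting $N!\cdot k$ search space as the obstacle to scaling and point to pruning as the remedy.

This work explores the search space in a different direction. Instead of following the whole device from gate to gate, it follows the whole computation from one part of the device to the next. The parts only have to agree on what happens at their borders, and a solution with few SWAPs has borders at which little happens. The contributions are

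1. an exact mapping method with the running times below (covered in Section 3),
2. a counterexample to the pruning rule of [3], on which [1] relies (covered in Section 4.2), and
3. lower bounds under the Exponential Time Hypothesis (ETH) for deciding whether $s$ SWAPs suffice (covered in Sections 4.3 and 4.4).

| Setting | Running time | Ruled out by ETH |
|---|---|---|
| Line, any circuit | $(Nk)^{O(1+\sqrt{s^*})}$ | $(Nk)^{o(\sqrt s)}$ |
| 2D, connected circuit | $(Nk)^{O(\sqrt n+(s^*)^{2/3})}$ | $2^{o(s^{2/3})}(Nk)^{O(1)}$ |
| 2D, any circuit, prescribed initial layout | $(Nk)^{O(1+(s^*)^{2/3})}$ | $2^{o(s^{2/3})}(Nk)^{O(1)}$ |

All results are asymptotic. No implementation or experiment is reported.

## 2 Background

### 2.1 Quantum Circuit Mapping

Single-qubit gates do not affect the problem. A *circuit* is therefore a sequence $g_1,\dots,g_k$ of pairs from a set $Q$ of $n$ logical qubits, each of which occurs in some gate. The *interaction graph* has vertex set $Q$ and the gates as edges. Let $c$ be its number of components. The circuit is *connected* if $c=1$.

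An *architecture* is a connected graph $(V,E)$ with $N\ge n$ vertices. A *layout* is an injection $Q\to V$. A SWAP exchanges the contents of two adjacent vertices, which may be empty. A *mapping* consists of an initial layout and SWAPs in front of the gates, such that the qubits of each gate are adjacent when it is executed. The minimum number of SWAPs is denoted by $s^*$. Clearly, $s^*\le kN$.

As in QMAP's exact mapper, gates are executed in the given order. Section 3.5 relaxes this. The initial layout is free unless it is said to be prescribed.

### 2.2 Quantum Computing Architectures

Fix constants $d$ and $\rho$. An architecture is *$d$-dimensional* if its vertices are given coordinates in $\mathbb Z^d$ such that at most $\rho$ vertices share a point and adjacent vertices differ by at most one in each coordinate. Its degree is then bounded by a constant.

**Example 1.** Lines, rings and ladders are one-dimensional. Square, triangular, square-octagon and heavy-hex lattices are two-dimensional, also when qubits or couplers are missing. This includes the *ibm_washington* device shown in [1].

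### 2.3 Related Work

Exact mappers use dynamic programming [6], SAT or MaxSAT [2, 3, 10], and, most recently, branch and bound [11, 12]. Subarchitectures reduce the number of physical qubits to consider [4, 5]. The worst-case bounds include $(N!)^{O(1)}k$ for search over all layouts, $(Nk)^{O(n)}$ by Zhu et al. [7], and $(Nk)^{O(1+s^*)}$ for enumerating SWAPs from a prescribed layout. Ito et al. [8] prove that routing on a line is NP-hard and fixed-parameter tractable in $k$. For the related token swapping problem on general graphs, ETH rules out time $f(s)N^{o(s/\log s)}$ [13]. To the best of my knowledge, no published exact mapper has a bound that is subexponential in $n+s^*$.

The method below borrows crossing sequences [14] and shifted partitions [16]. Its closest relative is Loui's simulation of $d$-dimensional Turing machines [15], where the power $d/(d+1)$ also appears. The lower bounds borrow the repetition of gates to enforce a layout from [8]. They also pack logarithmically many bits into one object, as in [17, 18].

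## 3 Exact Mapping in Subexponential Time

**Theorem 1.** On a $d$-dimensional architecture, an optimal mapping can be computed deterministically in time
$$2^{O(c)}\,(Nk)^{O\left(n^{1-1/d}+(s^*)^{d/(d+1)}\right)}.$$
On a line, the factor $2^{O(c)}$ can be dropped. With a prescribed initial layout, time $(Nk)^{O(1+(s^*)^{d/(d+1)})}$ suffices for every circuit.

**Example 2.** Consider a connected circuit of polynomial size that needs $O(N)$ SWAPs. The search space of [1] has size $2^{\Theta(N\log N)}$. Theorem 1 gives time $2^{O(\sqrt N\log N)}$ on a line and $2^{O(N^{2/3}\log N)}$ on a heavy-hex device.

For the proof, fix a budget $s\ge1$. The procedure below returns only valid mappings, and it returns an optimal one if $s^*\le s$. It is run for $s=1,2,4,\dots$ until a mapping with at most $s$ SWAPs is found. Hence, $s\le\max(1,2s^*)$ throughout.

### 3.1 Describing a Mapping Locally

Consider the times $0,\dots,T$ with $T=ks$. Step $\tau$ leads from time $\tau-1$ to time $\tau$, and gate $g_t$ is due at time $ts$.

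A *history* of a vertex $v$ specifies its occupant $o_v(\tau)\in Q\cup\{\bot\}$ at each time and its partner $m_v(\tau)$ in each step. The partner is either a neighbor of $v$, or $v$ itself, in which case the occupant stays the same. The *load* $\ell_v$ is the number of steps with $m_v(\tau)\ne v$.

Given the histories of $v$ and its neighbors, $v$ is *consistent* if the following conditions hold.

- **(C1)** In each step $\tau$, the partner $u=m_v(\tau)$ satisfies $m_u(\tau)=v$ and $o_v(\tau)=o_u(\tau-1)$.
- **(C2)** If $o_v(ts)$ is a qubit of $g_t$, then the other qubit of $g_t$ occupies a neighbor of $v$ at time $ts$.

A *solution* assigns histories to all vertices so that each vertex is consistent and each logical qubit is the initial occupant of exactly one vertex.

By (C1), every step of a solution consists of disjoint SWAPs. A solution thus yields a mapping with $\frac12\sum_v\ell_v$ SWAPs. Conversely, every mapping with at most $s$ SWAPs yields a solution, because $s$ steps are available in front of each gate.

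### 3.2 Separating the Device

For $R\subseteq V$, let $\partial R$ be the set of all endpoints of *cut edges*, i.e., edges between $R$ and $V\setminus R$. An *interface* of $R$ assigns histories to the vertices of $\partial R$. Its *weight* is their total load plus the number of these vertices that are initially occupied.

An interface is described by one record (vertex, occupant) per initially occupied vertex and one record (vertex, step, partner, new occupant) per unit of load. Since $T=(Nk)^{O(1)}$, the interfaces of weight at most $\beta\ge 1$ can be listed in time $(Nk)^{O(\beta)}$.

The requirement that each qubit occurs exactly once is not local. Tracking all possible sets of qubits in $R$ would cost a factor $2^n$. The following lemma avoids this.

**Lemma 2.** Given an interface $\eta$ of $R$, a family $\mathcal X(R,\eta)$ of at most $2^c$ subsets of $Q$ can be computed in time $2^c(Nk)^{O(1)}$ with the following property. In every solution that extends $\eta$, the set of qubits starting in $R$ belongs to $\mathcal X(R,\eta)$.

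*Proof.* The *side* of a qubit indicates whether it is in $R$. It only changes by a SWAP on a cut edge, and both ends of such an edge lie in $\partial R$.

Call a qubit *seen* if it occurs in $\eta$. At any time, a seen qubit is on the side of the last vertex of $\partial R$ that it has occupied. If there is none yet, it is on the side of the first one that it will occupy. Hence, $\eta$ determines its side at all times.

An unseen qubit never changes its side, and none of its gates is executed on a cut edge. Its side therefore equals the side of each gate partner at the time of the gate. Propagating this rule determines all sides in every component of the interaction graph that contains a seen qubit. Each remaining component lies entirely on one side, which leaves at most $2^c$ choices. ∎

### 3.3 Choosing the Borders

Let
$$w=\lceil s^{1/(d+1)}\rceil,\qquad W=w\lceil n^{1/d}/w\rceil,$$
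so that $n^{1/d}\le W\le n^{1/d}+w$. For a shift $\alpha\in\{0,\dots,W-1\}$, a vertex with coordinates $(x_j)$ belongs to the *tile* with index $(\lfloor(x_j-\alpha)/w\rfloor)_j$ and to the *block* with index $(\lfloor(x_j-\alpha)/W\rfloor)_j$. Every block is a union of tiles, and a tile has at most $\rho w^d=O(s^{d/(d+1)})$ vertices.

List the nonempty tiles $C_1,\dots,C_m$ block by block, in lexicographic order within each block. Put $R_i=C_1\cup\dots\cup C_i$ and
$$\beta=\frac{4ds}{w}+\frac{2dn}{W}+4d\rho W^{d-1}=O\left(s^{d/(d+1)}+n^{1-1/d}\right).$$

**Lemma 3.** For every solution with at most $s$ SWAPs, there is a shift for which the interfaces of all sets $R_i$ have weight at most $\beta$.

*Proof.* A vertex is on a *tile border* if one of its coordinates is congruent to $\alpha$ or $\alpha-1$ modulo $w$. Define *block borders* likewise modulo $W$. Both ends of an edge between different tiles (blocks) are on tile (block) borders.

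For a uniformly random shift, a fixed vertex is on a tile border with probability at most $2d/w$, and on a block border with probability at most $2d/W$. The total load is at most $2s$. So, for some shift, the load on all tile borders plus the number of initially occupied vertices on all block borders is at most $4ds/w+2dn/W$.

All of $\partial R_i$ lies on tile borders. It remains to count its vertices that are not on block borders. Every block other than the one containing $C_i$ lies entirely inside or entirely outside $R_i$. The vertices in question thus belong to cut edges within the block of $C_i$.

In this block, whether a tile belongs to $R_i$ depends only on the signs of the entries of its index minus the index of $C_i$. Along a cut edge, one of these signs changes, say in coordinate $j$. The edge then crosses one of the two hyperplanes that bound $C_i$ in direction $j$. This leaves four possible values for the $j$-th coordinate of its ends. In total, there are at most $4d\rho W^{d-1}$ such vertices. ∎

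### 3.4 Sweeping the Device

For each shift, build a directed graph with layers $0,\dots,m$.

**Nodes.** For $0<i<m$, layer $i$ contains all pairs $(\eta,X)$, where $\eta$ is an interface of $R_i$ of weight at most $\beta$ and $X\in\mathcal X(R_i,\eta)$. Layers $0$ and $m$ each contain one node. These two nodes have the empty interface, with $X=\emptyset$ and $X=Q$, respectively.

**Arcs.** An arc leads from $(\eta,X)$ in layer $i-1$ to $(\eta',X')$ in layer $i$ if

1. $\eta$ and $\eta'$ agree on their common vertices, and $X\subseteq X'$, and
2. the remaining vertices of $C_i$ can be given histories so that all vertices of $C_i$ are consistent and the qubits starting in $C_i$ are exactly those of $X'\setminus X$, each occurring once.

The length of the arc is the least possible total load of $C_i$. This is well defined because every edge leaving $C_i$ is a cut edge of $R_{i-1}$ or $R_i$, so the histories of its ends are given.

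*Proof of Theorem 1.* The existence and length of an arc are found by dynamic programming over time. A state lists the current occupants of $C_i$, which gives at most $(n+1)^{|C_i|}$ states per time. A transition chooses the partners of all vertices of $C_i$, in one of $2^{O(|C_i|)}$ ways. It checks (C1), (C2) and agreement with the given histories. This takes time $(Nk)^{O(w^d)}$.

Consider a path from layer $0$ to layer $m$. A vertex $v$ lies in $\partial R_i$ exactly if its closed neighborhood meets both $R_i$ and $V\setminus R_i$. These indices $i$ form an interval. By Condition 1, all interfaces on the path that contain $v$ give it the same history. A vertex that is in no interface receives its history from the arc of its tile.

By Condition 2, all vertices are consistent. The sets $X$ grow from $\emptyset$ to $Q$, so each qubit starts on exactly one vertex. The path therefore yields a mapping, and its length is twice the number of SWAPs.

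Conversely, let $s^*\le s$. By Lemmas 2 and 3, an optimal mapping yields a path of length at most $2s^*$ for some shift. A shortest path over all shifts is thus optimal. There are $W=(Nk)^{O(1)}$ shifts and at most $N+1$ layers, each with $2^c(Nk)^{O(\beta)}$ nodes. This proves the first bound.

On a line, the components of the circuit can be mapped separately. Deleting all other qubits and all empty positions from a mapping leaves a mapping of one component, and each SWAP survives for at most one component. Conversely, mappings of the components can be placed side by side. Hence, $c=1$ may be assumed.

If the initial layout is prescribed, all values $o_v(0)$ and all sets $X$ are known. An interface then only has to record its load, and $\beta=4ds/w$ suffices. ∎

### 3.5 Reordering Gates

Some mappers allow gates on disjoint qubits to change their order [10, 12]. For shallow circuits, the method extends to this model.

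**Corollary 4.** Suppose that only the order of the gates on each qubit must be preserved, and that each qubit takes part in at most $\delta$ gates. Then Theorem 1 holds with the exponent of $Nk$ multiplied by $\delta$.

*Proof.* Take $T=s$. Let an occupant be a qubit together with a nondecreasing list of execution times for its gates. Replace (C2) by the following condition: if the occupant of $v$ at time $\tau$ lists a gate for time $\tau$, then the other qubit of the gate occupies a neighbor and lists the same time for it. Sorting the gates by time, with ties broken by the original order, gives an admissible order.

There are now at most $n(s+1)^\delta$ occupants instead of $n$. Lemma 2 still holds because an interface contains the gate times of all seen qubits. The rest is unchanged. ∎

## 4 Limits of Pruning the Search Space

This section shows how far the search space can be reduced. Gates are executed in the given order, and $n=N$ throughout.

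### 4.1 Enforcing Layouts

Fix a budget $s$. For a set $F$ of qubit pairs, the *checkpoint* $F$ is the list of these gates repeated $s+1$ times. In a mapping with at most $s$ SWAPs, some repetition is not interrupted by a SWAP. During this repetition, all pairs of $F$ are adjacent simultaneously. The corresponding layout is called the layout *at* the checkpoint. Conversely, such a layout executes the whole checkpoint without SWAPs.

On a line, a layout is a linear order $<$ of the qubits, and each SWAP reverses exactly one pair. The number of SWAPs needed between two layouts equals the number of pairs that they order differently. Let $\langle\Lambda\rangle$ be the checkpoint of all pairs adjacent in the layout $\Lambda$. Call a sequence of layouts *monotone* if each pair changes its order at most once.

**Lemma 5.** Let $\Lambda$ and $\Lambda'$ order exactly $s<\frac12\binom N2$ pairs differently, and let a circuit begin with $\langle\Lambda\rangle$ and end with $\langle\Lambda'\rangle$. Up to mirroring, every mapping with at most $s$ SWAPs leads monotonically from $\Lambda$ to $\Lambda'$. Conversely, every monotone sequence from $\Lambda$ to $\Lambda'$ can be realized with exactly $s$ SWAPs.

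*Proof.* After mirroring, the layout at the first checkpoint is $\Lambda$. The layout at the last one is $\Lambda'$ or its mirror image. The mirror image is $\binom N2-s>s$ SWAPs away, so it is $\Lambda'$. Reversing each of the $s$ differing pairs once then exhausts the budget. For the converse, the distances along a monotone sequence sum to $s$. ∎

### 4.2 Limiting the SWAPs per Gate

The pruning rule of [3] allows at most $\mathrm{diam}-1$ SWAPs in front of each gate, where $\mathrm{diam}$ is the diameter of the architecture. Shaik and van de Pol [9] questioned whether this preserves optimality. It does not.

**Proposition 6.** For every $p\ge2$, there is a circuit on a line of $N=2p+3$ qubits for which every optimal mapping has at least $p^2+2p-1$ SWAPs in front of a single gate. The rule allows only $2p+1$.

*Proof.* Let
$$\Lambda=a\,x_1\cdots x_p\,y_1\cdots y_p\,b\,z,\qquad \Lambda'=y_1\cdots y_p\,a\,b\,x_1\cdots x_p\,z.$$
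These layouts differ in $s=p^2+2p<\frac12\binom N2$ pairs. Take the circuit
$$\langle\Lambda\rangle,\quad \{x_p,y_1\},\quad \{a,b\},\quad \langle\Lambda'\rangle.$$
The first middle gate is executable in $\Lambda$ and the second in $\Lambda'$. By Lemma 5, $s^*=s$ and every optimal mapping is monotone.

The first SWAP must exchange $x_p$ and $y_1$. The second must put $x_{p-1}$ or $y_2$ between them, where it stays. So at most one SWAP precedes the gate $\{x_p,y_1\}$.

For $a$ and $b$ to be adjacent, every $x_i$ must be right of $b$ and every $y_i$ left of $a$. This requires all $s$ SWAPs. ∎

**Example 3.** On seven qubits, the optimum is eight SWAPs, and at least seven of them precede the same gate. The rule allows five.

### 4.3 A Lower Bound for the Line

Both lower bounds start from the following consequence of the sparsification lemma [19] and the splitting of variables [20]. Under ETH, satisfiability of a CNF formula $\varphi$ with $\nu$ variables cannot be decided in time $2^{o(\nu)}$. This holds even if each clause has two or three distinct variables and each variable occurs at most three times.

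**Theorem 7.** Under ETH, it cannot be decided in time $2^{o(N\log N)}$ whether $s$ SWAPs suffice on a line of $N$ qubits. This holds for connected circuits with $k=N^{O(1)}$ and $s\le N^2$, with a free or a prescribed initial layout. In particular, time $(Nk)^{o(\sqrt s)}$ is impossible.

The proof stores a truth assignment in the order of only $O(\nu/\log\nu)$ qubits and checks it within a monotone sequence. Assume that $\nu$ is large, and let
$$B=\lceil\nu^{1/3}\rceil,\qquad b=\left\lfloor\tfrac1{12}\log_2\nu\right\rfloor,\qquad D=2^b-1.$$

**Words.** Divide the variables evenly into $B$ *rows* and the clauses evenly into $B$ *columns*. Suppose that an occurrence is the $i$-th one of its variable and the $j$-th literal of its clause. Its *class* consists of its row, its column, $i$ and $j$. There are $9B^2$ classes.

Split each class into as few *words* of at most $b$ occurrences as possible. A value $a_w\in\{0,\dots,D\}$ for a word $w$ assigns, through its binary digits, a truth value to the variable of each occurrence in $w$. The formula is satisfiable exactly if values exist that meet two kinds of constraints:

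- any two occurrences of a variable agree (a *row constraint*), and
- each clause is satisfied (a *column constraint*).

Each constraint involves two or three words from distinct classes of one row or one column.

**Registers.** Every class has two *registers*. Each register consists of its own *marks* $r_1,\dots,r_D$ and one *pointer* per word of the class. All of these are qubits. The two pointers of $w$ are called $x_w$ and $\bar x_w$.

The marks of a register will always stay in order. Let $\mathrm{val}(x)$ be the number of marks of its register that are left of the pointer $x$. For $1\le a\le D$, the statement $\mathrm{val}(x)\ge a$ means $r_a<x$, and $\mathrm{val}(x)<a$ means $x<r_a$.

**Tests.** A *test* is a disjunction of such statements. There are two kinds.

- **(T1)** For each word $w$ and each $0\le a<D$:
$$\mathrm{val}(x_w)\ge a+1\ \lor\ \mathrm{val}(\bar x_w)\ge D-a.$$
- **(T2)** For each constraint and each tuple $(a'_w)$ of values that violates it:
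$$\bigvee_w\big(\mathrm{val}(x_w)<a'_w\ \lor\ \mathrm{val}(\bar x_w)<D-a'_w\big),$$
where statements of the form $\mathrm{val}<0$ are omitted.

Every test has between two and six statements, which concern distinct registers.

The list of a row contains first the tests (T1) of its words and then the tests (T2) of its constraints. The list of a column contains the tests (T2) of its constraints. The longest list has length $H=O(8^b\nu/B)=O(\nu^{11/12})$.

**Probes.** The row tests are performed by a set $P$ of qubits $p_{j,i}$ with $0\le j\le6$ and $1\le i\le H+6B$. A disjoint copy $P'$ performs the column tests in the same way.

For real $z$, the *order at $z$* sorts the probes by the key $i-jz$. As $z$ grows, each pair changes its order at most once. For an integer $g$, call the probes with equal key at $z=g$ a *team* of $g$. At $z=g-\frac17$, each team is contiguous and sorted by increasing $j$. The order at $z=g+\frac17$ results from reversing every team.

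The $t$-th test of row $g$ is assigned to the team of $g$ with key $H+1-t$. This team has seven members. Call them $p_0,\dots,p_6$ according to $j$.

**The circuit.** The layouts $\Lambda$ and $\Lambda'$ consist of the following parts, from left to right.

- $\Lambda$ has $P'$ and then $P$, each in the order at $z=\frac67$. Then come the registers, sorted by row and then by column. In each register, the pointers precede $r_1,\dots,r_D$.
- $\Lambda'$ has the registers, sorted by column and then by row. In each register, $r_1,\dots,r_D$ precede the pointers, whose order is reversed. Then come $P'$ and $P$, each in the order at $z=B+\frac17$.

Append the same sequence of padding qubits to both layouts, doubling the number of qubits. Let $s$ be the number of pairs ordered differently. Then $s\le\binom{N/2}2<\frac12\binom N2$.

The circuit consists of $\langle\Lambda\rangle$, the tests of rows $1,\dots,B$, the tests of columns $1,\dots,B$, and $\langle\Lambda'\rangle$. Consider a test with statements $u_1<v_1,\dots,u_q<v_q$. Number them by the position of their registers in $\Lambda$ for a row test, and in $\Lambda'$ for a column test. The test is realized by the checkpoints
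$$F_j=\big\{\{p_{j-1},u_j\},\{p_j,v_j\}\big\},\qquad j=1,\dots,q,$$
followed by the gate $\{p_0,p_q\}$. Two disjoint adjacent pairs cannot interleave. Hence, at $F_j$,
$$p_{j-1}<p_j\iff u_j<v_j.\tag{1}$$

**Lemma 8.** If the circuit has a mapping with at most $s$ SWAPs, then $\varphi$ is satisfiable.

*Proof.* By Lemma 5, the mapping can be assumed to lead monotonically from $\Lambda$ to $\Lambda'$. So the marks of each register stay in order, and no value $\mathrm{val}(x)$ ever decreases.

In every test, some statement is true at its checkpoint. To see this, note that $p_0<\dots<p_q$ holds in $\Lambda$. If all statements were false, then (1) and monotonicity would give $p_q<\dots<p_0$ after $F_q$. As $q\ge2$, the gate $\{p_0,p_q\}$ could not be executed.

Define $a_w$ as the value of $\mathrm{val}(x_w)$ right after the tests (T1) of $w$. The statements of these tests stay true once they are true. The test with $a=a_w$ thus gives $\mathrm{val}(\bar x_w)\ge D-a_w$, which also holds trivially if $a_w=D$. From then on,
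$$\mathrm{val}(x_w)\ge a_w\quad\text{and}\quad \mathrm{val}(\bar x_w)\ge D-a_w.$$
All tests (T2) involving $w$ come later. If the values $(a_w)$ violated a constraint, every statement of the corresponding test would be false at its checkpoint. ∎

**Lemma 9.** If $\varphi$ is satisfiable, then the circuit has a mapping with $s$ SWAPs that starts in $\Lambda$.

*Proof.* Take values $(a_w)$ that meet all constraints. First, rearrange each register so that $\mathrm{val}(x_w)=a_w$ and $\mathrm{val}(\bar x_w)=D-a_w$. Every test now has a true statement.

For $g=1,\dots,B$, the set $P$ is directly left of row $g$. Bring it into the order at $g-\frac17$. Then move the teams of $g$ across the row one at a time, starting with the rightmost, and reverse each of them. A team with a test proceeds as follows.

1. Cut $p_0,\dots,p_6$ between $p_{j-1}$ and $p_j$ whenever $j>q$ or statement $j$ is true, and reverse each piece. Now (1) holds for all $j\le q$.
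2. Keep this order and visit $F_1,\dots,F_q$. For $F_j$, let $u$ be the left and $v$ the right one of $u_j$ and $v_j$. By (1), the gate partner of $u$ precedes that of $v$ in the team. Put the partner of $u$ and all team members before it directly left of $u$. Put the partner of $v$ and all members after it directly right of $v$. Put any other members directly right of $u$. This satisfies $F_j$. Since the registers are visited from left to right, no probe moves left past a register qubit.
3. Move the team to the right of the row. For a true statement $h$, arrange it as
$$p_{h-1},\dots,p_0,\ p_q,\dots,p_h,\ p_{q+1},\dots,p_6$$
and execute $\{p_0,p_q\}$. Every pair reversed in Step 1 remains reversed. Then complete the reversal of the team.

After the last row, $P'$ is left of all registers and $P$ is right of them. Sort the registers by column, keeping their internal orders, and treat the columns with $P'$ in the same way. Finally, bring each register into its order in $\Lambda'$.

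This sequence is monotone:

- Probes of the same set follow their keys, and $P$ and $P'$ never cross.
- Each probe passes each register qubit once.
- Different registers cross only when they are sorted by column.
- Within a register, the marks never cross. Every other pair has opposite orders in $\Lambda$ and $\Lambda'$ and passes through only one intermediate arrangement.

Lemma 5 gives the claim. ∎

*Proof of Theorem 7.* There are at most $2(3\nu/b+9B^2)$ pointers, $18B^2D=O(\nu^{3/4})$ marks, and $O(\nu^{11/12})$ probes. Hence, $N=O(\nu/\log\nu)$ and $N\log N=O(\nu)$. The circuit is connected, has $N^{O(1)}$ gates, and is built in polynomial time. By Lemmas 8 and 9, an algorithm running in time $2^{o(N\log N)}$ would decide $\varphi$ in time $2^{o(\nu)}$. ∎

### 4.4 A Lower Bound for the Square Lattice

**Theorem 10.** Under ETH, it cannot be decided in time $2^{o(s^{2/3})}(Nk)^{O(1)}$ whether $s$ SWAPs suffice on a square lattice. This holds for connected circuits, with a free or a prescribed initial layout.

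The proof measures progress by transpositions. For a permutation $\pi$ of $V$, let $\|\pi\|$ be $N$ minus its number of cycles. This is the least number of transpositions with product $\pi$, so it is subadditive. If $\pi$ is written as a product of exactly $\|\pi\|$ transpositions, these form one spanning tree on each cycle of $\pi$ (cf. [21]). Indeed, each cycle lies in one component of the graph formed by the transpositions, and counting edges forces this graph to be a forest with the cycles as its components.

**The formula.** For each variable $x$ of $\varphi$, add a variable $\bar x$ and the *positive* clause $x\lor\bar x$. In the original clauses, replace each positive literal $x$ by $\neg\bar x$, which makes these clauses *negative*. The resulting formula $\psi$ is satisfiable exactly if $\varphi$ is. It has $2\nu$ variables and $m=O(\nu)$ clauses. List the positive clauses first.

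**Dominoes and rings.** Let $L=\lceil\sqrt{2\nu}\rceil$. The device is $\{0,\dots,M-1\}^2$, where $M=\gamma L$ for a sufficiently large integer constant $\gamma$.

Each variable receives its own *domino* $\{(5i+1,5j),(5i+1,5j+1)\}$ with $1\le i,j\le L$. Its value is $0$ while the two qubits on the domino are in their initial positions, and $1$ when they are exchanged. All other vertices form the *frame*.

The *ring* of a clause is the boundary of a comb. The comb is the union of the rectangle $[1,5L+2]\times[1,3]$ and the rectangles $[5i-2,5i]\times[1,5L+3]$ for the indices $i$ of the clause's dominoes. The ring is an induced cycle of length $O(L)$ in the frame. Give it an orientation.

Let $f_0$ place qubits on the frame. Let $f_t$ result from $f_{t-1}$ by advancing every qubit on the ring of clause $t$ by one position. With $\lambda_t$ denoting the length of this ring, the budget is
$$s=2\nu+\sum_{t=1}^m(\lambda_t-1)=O(L^3).$$

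**Sensors.** Clause $t$ has four vertex-disjoint ring edges called *sensors*. For each of its variables, one sensor is the ring edge alongside the domino. The other one or two sensors are *constant*. They are taken from $\{(1,1),(2,1)\}$ and $\{(3,1),(4,1)\}$, and the two frame vertices below such an edge play the role of its domino. Each of these vertices alongside a sensor has exactly one neighbor on the ring.

The *sensor qubit* is the qubit on the tail of the sensor in $f_{t-1}$. It is *behind* when it is on the tail and *ahead* when it is on the head. In cyclic order, give the four sensors the targets ahead, behind, ahead, behind.

Pair each sensor qubit with one of the two qubits alongside its sensor. For a variable, choose the qubit that is next to the target position when the literal is false. For a constant sensor, choose the qubit next to the target position. These four pairs form the checkpoint $F_t$.

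**The circuit.** Let $G_t$ be the checkpoint of all pairs of frame qubits adjacent in $f_t$. The checkpoints $G_0$ and $G_m$ additionally contain all other adjacent pairs of the complete layout, with all variables equal to $0$ and $1$, respectively. The circuit is
$$G_0,\ F_1,\ G_1,\ \dots,\ F_m,\ G_m.$$

*Proof of Theorem 10.* A ring can be advanced with $\lambda_t-1$ SWAPs by letting any one qubit, the *runner*, travel backwards around it. The qubits that it has passed are one position further, and the qubits that it has not reached are unmoved. By choosing the runner and the moment, any cyclic interval of sensors can be made ahead and the others behind. Among four sensors, only the two alternating patterns are not intervals.

*Suppose that $\psi$ is satisfiable.* Exchange the dominoes of the true variables right after $G_0$, and those of the other variables right before $G_m$. At $F_t$, the required pattern agrees with the target in a constant sensor and differs from it at a true literal. It is therefore not alternating, and a suitable runner realizes it. This mapping uses exactly $s$ SWAPs.

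*Suppose that a mapping with at most $s$ SWAPs exists.* The first step is to locate the frame qubits at each $G_t$. The unit squares within the frame cover it and are connected through shared edges. An injective map that preserves adjacency sends unit squares to unit squares. Once it is fixed on one square, it is fixed on every square sharing an edge with it. As the frame contains the corners of the device, the layout at $G_t$ equals $f_t$ up to a symmetry of the square.

This symmetry is the same for all $t$. Otherwise, $\Omega(M^2)$ qubits would travel a distance of $\Omega(M)$ between two checkpoints, which needs more than $s=O(L^3)$ SWAPs for large $\gamma$. So the symmetry can be assumed to be the identity. At $G_0$ and $G_m$, the same argument also fixes the dominoes.

Between $G_{t-1}$ and $G_t$, the mapping thus advances ring $t$ and applies some permutation $\mu_t$ to the domino vertices. This takes at least $\lambda_t-1+\|\mu_t\|$ SWAPs. The product of all $\mu_t$ exchanges every domino, so $\sum_t\|\mu_t\|\ge2\nu$. Hence, all these bounds are attained with equality.

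It follows that each SWAP acts on the current ring or within a domino, and that each domino is exchanged exactly once. Moreover, the SWAPs on ring $t$ form a spanning tree, so they use every ring edge but one exactly once. The qubit on the tail of the omitted edge has to reach its head. It must traverse all other ring edges to do so, and is therefore a runner.

Now assume that all literals of clause $t$ are false at $F_t$. Then the sensor qubits are at their target positions, so the pattern is alternating. If the runner is not a sensor qubit, the sensors that are ahead form an interval. If it is a sensor qubit, it has either not started or has finished, so none or all of the sensors are ahead. Both cases are contradictions.

Every clause is thus true at its checkpoint. Variables only change from $0$ to $1$, and the positive clauses come first. So the values at the checkpoint $G_t$ that follows the last positive clause satisfy $\psi$.

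The construction takes polynomial time and has $N=O(\nu)$ and $s^{2/3}=O(\nu)$. An algorithm with the stated running time would decide $\varphi$ in time $2^{o(\nu)}$. ∎

## 5 Conclusions

On lattice architectures, the cost of exact mapping can be bounded by a sublinear power of the number of SWAPs in the exponent. For circuits of polynomial size, Theorem 1 replaces the factorial search space of [1] by $2^{o(N\log N)}$ whenever $s^*=o(N^2)$ on a line or $s^*=o(N^{3/2})$ on a two-dimensional device. On the line, Theorem 7 shows under ETH that the exponent is optimal up to a constant factor and that the worst case remains $2^{\Omega(N\log N)}$.

Three questions remain open. On the square lattice, the dependence on $s$ in the upper and lower bounds differs by a logarithmic factor in the exponent. For deep circuits with reorderable gates, Corollary 4 gives no improvement. Finally, the constants in the exponents have not been optimized, and it is unknown whether a sweep across the device can compete with existing solvers in practice.
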